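\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\xx{\mathbf{x}}
\newcommand\yy{\mathbf{y}}
\newcommand\uu{\mathbf{u}}
\newcommand\ww{\mathbf{w}}
\newcommand\BB{\mathcal{B}}
\newcommand\YY{\mathcal{Y}}
\newcommand\Prim{\mathcal{P}}
\newcommand\Sing{\mathfrak{S}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ep{\epsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Manin's conjecture\\for a family of singular cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
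\maketitle

\begin{abstract}
Let $Q_1,Q_2$ be integral binary quadratic forms whose product has four distinct roots. The cubic threefold
$x_0x_1x_2=x_1Q_1(x_3,x_4)+x_2Q_2(x_3,x_4)$
has two nodes and a singularity of type $\widetilde{\mathbf E}_7$. We prove the thin set version of Manin's conjecture, with Peyre's constant, for every such threefold. For infinitely many of them we also show that no Zariski closed set can replace the thin set.
\end{abstract}

\section{Introduction}

Let $X$ be a Fano variety over $\QQ$ with mild singularities, and let $H$ be an anticanonical height. For $U\subset X(\QQ)$, put
\[N_{U,H}(B):=\#\{x\in U\mid H(x)\le B\}.\]
Manin's conjecture \cite{FMT} predicts that
\[N_{U,H}(B)\sim c_{X,H}B(\log B)^{\rho-1}\]
when $U$ is the complement of a suitable exceptional set. Here $\rho$ is a Picard number. The constant was described by Peyre \cite{Pe}, and for singular varieties by Batyrev and Tschinkel \cite{BT}. The exceptional set was first expected to be Zariski closed. After the counterexample in \cite{BT96}, Peyre \cite{Pe03} proposed to allow thin sets. Browning and Heath-Brown \cite{BHB} proved this version for a quadric bundle of dimension five.

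Cubic hypersurfaces in few variables are a natural test, since the classical circle method does not apply to them. Derenthal \cite{De} treated the cubic surface with an $\mathbf E_6$-singularity; see also \cite{BBD}. Other singular cubic surfaces followed \cite{BD,LB}, most recently Cayley's surface \cite{Zh}. In higher dimensions, de la Bret\`eche \cite{Br} proved the conjecture for Segre's ten-nodal cubic threefold, and Blomer, Br\"udern and Salberger \cite{BBS} for a singular cubic fourfold. None of these hypersurfaces has moduli.

\bigskip

We consider the cubic threefolds
\begin{equation}\label{eq:X}
X=\{\xx\in\PP^4\mid x_0x_1x_2=x_1Q_1(x_3,x_4)+x_2Q_2(x_3,x_4)\},
\end{equation}
where $Q_1,Q_2$ are any integral binary quadratic forms such that $Q_1Q_2$ has four distinct roots in $\PP^1(\overline\QQ)$. The cross-ratio of these roots is a modulus. Write
\[Q_\yy:=y_1Q_1+y_2Q_2,\qquad \delta(\yy):=\operatorname{disc}Q_\yy,\qquad \Delta_i:=\operatorname{disc}Q_i.\]
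Let $\kappa_i=1$ if $\Delta_i$ is a square and $\kappa_i=0$ otherwise, and put $\kappa=\kappa_1+\kappa_2$. We use the anticanonical height $H(\xx)=\max_i|x_i|^2$, where the $x_i$ are coprime integers. The exceptional set is the thin set
\[Z:=\{\xx\in X(\QQ)\mid x_1x_2Q_1Q_2=0\ \text{ or }\ \delta(x_1,x_2)\text{ is a square}\}.\]
Throughout, $0$ counts as a square.

\begin{theorem}\label{thm:main}
For every threefold \eqref{eq:X}, we have
\[N_{X(\QQ)\setminus Z,H}(B)\sim c_{X,H}B(\log B)^{\kappa+1}\qquad(B\to\infty),\]
where the exponent $\kappa+1$ and the constant $c_{X,H}>0$ are the conjectured ones.
\end{theorem}

The constant is made explicit in Section~\ref{sec:manin}. It involves a non-trivial Brauer class when $Q_1$ and $Q_2$ are irreducible with the same splitting field. In general, a closed exceptional set does not give this constant.

\begin{theorem}\label{thm:thin}
Suppose that $\kappa=0$ and that the conic $z^2=\delta(\yy)$ has a rational point. Then every non-empty Zariski open $U\subset X$ satisfies
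\[\liminf_{B\to\infty}\frac{N_{U(\QQ),H}(B)}{B\log B}>c_{X,H}.\]
\end{theorem}

This applies, for instance, to $Q_1=x_3^2+x_4^2$ and $Q_2=x_3^2+nx_4^2$ for every $n\ge2$.

These results fall short of the central problem of the subject, Manin's conjecture for smooth cubic surfaces, to which our method does not apply. The shape of \eqref{eq:X} is essential. Already the addition of terms $x_1^3$ and $x_2^3$ destroys the lattice structure that we use.

\medskip

The proof starts from the fibration of $X$ into quadric surfaces. In Section~\ref{sec:fibration} it turns the problem into counting solutions of the congruences $Q_\yy(x_3,x_4)\equiv0\pmod{gy_1y_2}$. In Section~\ref{sec:congruences} we split these solutions into lattices, as Daniel \cite{Da} did for the divisor problem for binary quartic forms; compare the treatment of Ch\^atelet surfaces in \cite{BBP}. The modulus can be as large as the area of the region in which we count. So we need a bound without logarithmic losses for the lattices with a short vector, and we get it by passing to complementary divisors. Section~\ref{sec:summations} contains the three summations, and Section~\ref{sec:proof} deduces both theorems.

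We write $|\cdot|$ for the maximum norm. Implied constants may depend on $Q_1,Q_2$ and on $\ep$, an arbitrarily small positive number which may change from line to line. The resultant $R$ of $Q_1$ and $Q_2$ is non-zero. The binary form $\delta$ has discriminant $16R$, so it is non-degenerate.

\section{Manin's Conjecture}\label{sec:manin}

The partial derivatives of \eqref{eq:X} show that $X$ has three singular points. The points $(0:1:0:0:0)$ and $(0:0:1:0:0)$ are nodes. At $(1:0:0:0:0)$ the equation reads
\[(x_1-Q_2)(x_2-Q_1)=Q_1Q_2,\]
which is a singularity of type $\widetilde{\mathbf E}_7$. All three are isolated compound Du Val points, hence terminal. The invariants of \cite{BT} are therefore computed on the smooth locus of $X$, whose Picard group is the class group $\Cl(X)$.

Let $\chi_i$ be the primitive Dirichlet character of $\QQ(\sqrt{\Delta_i})$, which is trivial if $\kappa_i=1$. Put
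\[\Xi:=\{1,\chi_1\}\cap\{1,\chi_2\},\qquad L:=\prod_{i:\,\chi_i\ne1}L(1,\chi_i),\qquad
c_p:=\prod_{i=1}^2\Bigl(1-\frac{\chi_i(p)}p\Bigr).\]
For $\xi\in\Xi$ and a place $v$, let $\xi_v:\QQ_v^\times\to\{\pm1\}$ be the local component of the id\`ele class character attached to $\xi$. The affine cone over $X(\QQ_v)$ carries the Leray measure
$\mu_v=|x_1x_2|_v^{-1}\dd x_1\dd x_2\dd x_3\dd x_4$. Define
\begin{equation}\label{eq:densities}
\sigma_v(\xi):=\int_{\max|x_i|_v\le1}\xi_v(x_1x_2)\dd\mu_v,\qquad
\Sing(\xi):=L\prod_p\Bigl(1-\frac1p\Bigr)c_p\,\sigma_p(\xi).
\end{equation}
Convergence will follow from \eqref{eq:W} and \eqref{eq:I}.

\begin{lemma}\label{lem:constant}
For $X$ as in \eqref{eq:X}, the conjecture has $\rho=\kappa+2$ and $c_{X,H}=\alpha(X)\beta(X)\omega_H(X)$, where
\[\alpha(X)=\frac1{2^{\kappa+2}(\kappa+1)},\qquad\beta(X)=\#\Xi,\qquad
\beta(X)\omega_H(X)=\frac1{\zeta(2)}\sum_{\xi\in\Xi}\sigma_\infty(\xi)\Sing(\xi).\]
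\end{lemma}

\begin{proof}
Let $\Pi$ be the plane $x_1=x_2=0$. Over $\overline\QQ$, the divisor of $x_i$ is $\Pi+D_i+D_i'$. Here $D_1,D_1'$ are the planes $x_1=Q_2=0$, and $D_2,D_2'$ are the planes $x_2=Q_1=0$. The complement of these five planes is $\mathbb G_m\times\mathbb A^2$. So they generate $\Cl(\overline X)$, with the single relation $D_1+D_1'=D_2+D_2'$. It follows that
\[\rho=\kappa+2,\qquad L(s,\Cl(\overline X))=\zeta(s)^2L(s,\chi_1)L(s,\chi_2).\]
The same presentation identifies $H^1(\QQ,\Cl(\overline X))$ with the group of Galois characters that become trivial over each of $\QQ(\sqrt{\Delta_1})$ and $\QQ(\sqrt{\Delta_2})$. This group is $\Xi$.

The five planes also generate the effective cone. Indeed, the dual of the cone that they span has five extremal rays, and each contains the class of a covering family of lines in the smooth locus. One ray is given by the lines on the quadrics residual to $\Pi$; these meet $\Pi$ but no other of the five planes. The other four are given by the lines $\ell_2=ax_1$, $\ell_1=bx_2$ on $X$, where $\ell_i$ is a linear factor of $Q_i$ and $a,b$ are general. As $-K_X=2\Pi+2(D_1+D_1')$, we find
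\[\alpha(X)=\frac1{(\kappa+1)!}\int_0^\infty\!\!\int_0^\infty e^{-2(r+t)}t^\kappa\dd r\dd t=\frac1{2^{\kappa+2}(\kappa+1)}.\]

If $\#\Xi=2$, the non-trivial Brauer class is $(\Delta_1,x_1/x_2)$. In all cases, the Brauer--Manin set has characteristic function $\beta(X)^{-1}\sum_{\xi}\prod_v\xi_v(x_1x_2)$. This set has positive measure, since $X$ has smooth rational points. The measure $\mu_v$ is homogeneous of degree $2$. Hence the integral of $\xi_v(x_1x_2)$ against the local Tamagawa measure is $\sigma_\infty(\xi)$ for $v=\infty$, and $\frac{1-p^{-2}}{1-p^{-1}}\sigma_p(\xi)$ for $v=p$. The convergence factors are $(1-1/p)^2c_p$, and the last formula follows.
\end{proof}

\section{The Quadric Fibration}\label{sec:fibration}

Let $\BB=J_0\times\dots\times J_4\subset[-1,1]^5$ be a product of intervals. Let $N_\BB(P)$ be the number of non-zero $\xx\in\ZZ^5\cap P\BB$, primitive or not, which represent a point of $X(\QQ)\setminus Z$.

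Let $\Prim$ be the set of primitive $\yy\in\ZZ^2$ such that $y_1y_2\ne0$ and $\delta(\yy)$ is not a square. Given $\yy$ and an integer $g\ge1$, we always write
\[q:=g|y_1y_2|.\]

\begin{proposition}\label{prop:bijection}
The formulas
\[x_0=\frac{Q_\yy(\uu)}{gy_1y_2},\qquad(x_1,x_2)=g\yy,\qquad(x_3,x_4)=\uu\]
define a bijection between the integral vectors representing points of $X(\QQ)\setminus Z$ and the triples $(g,\yy,\uu)\in\ZZ_{>0}\times\Prim\times\ZZ^2$ with
\[q\mid Q_\yy(\uu),\qquad Q_1(\uu)Q_2(\uu)\ne0.\]
\end{proposition}

\begin{proof}
Take $g=\gcd(x_1,x_2)$ and divide \eqref{eq:X} by $g$.
\end{proof}

Since $y_1$ and $y_2$ are coprime, $q\mid Q_\yy(\uu)$ implies
\begin{equation}\label{eq:divides}
y_1\mid Q_2(\uu),\qquad y_2\mid Q_1(\uu).
\end{equation}
Reducing $\delta(\yy)$ modulo $y_1$ and modulo $y_2$ gives
\begin{equation}\label{eq:gcd}
\gcd(q,\delta(\yy))\mid g\Delta_1\Delta_2.
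\end{equation}

The condition $\xx\in P\BB$ confines $\uu$ to a region of area $gq\,W(g\yy/P)$, where
\[W(x_1,x_2):=\frac{1_{J_1\times J_2}(x_1,x_2)}{|x_1x_2|}\Vol\Bigl\{\uu\in J_3\times J_4\Bigm|\frac{Q_{(x_1,x_2)}(\uu)}{x_1x_2}\in J_0\Bigr\}.\]
Note that $\int W=\mu_\infty(\BB)$. The following crude description of such regions is enough for our upper bounds.

\begin{lemma}\label{lem:strips}
Let $Q\ne0$ be a real binary quadratic form whose largest coefficient has modulus $\|Q\|$. The set $\{|\uu|\le U,\ |Q(\uu)|\le N\}$ is covered by two bounded convex sets, symmetric about $0$, of area $O(U\sqrt{N/\|Q\|})$.
\end{lemma}

\begin{proof}
Write $Q=c\,\ell\ell'$, with complex linear forms $\ell,\ell'$ of norm $1$ and $|c|\asymp\|Q\|$. On our set, $|\ell(\uu)|$ or $|\ell'(\uu)|$ is at most $\sqrt{N/|c|}$. Each alternative confines $\uu$ to a strip of width $O(\sqrt{N/\|Q\|})$.
\end{proof}

As $\|Q_\yy\|\asymp|\yy|$, the lemma gives
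\begin{equation}\label{eq:W}
W(x_1,x_2)\ll\frac{\min(|x_1|,|x_2|)^{1/2}}{|x_1x_2|}\le|x_1x_2|^{-3/4}.
\end{equation}
In particular, $\mu_\infty(\BB)$ is finite.

\section{Congruences}\label{sec:congruences}

We need two standard facts about a lattice $\Gamma\subset\ZZ^2$ whose shortest non-zero vector has length $m(\Gamma)$.
\begin{itemize}
\item[(L1)] Let $K$ be bounded, convex and symmetric about $0$. Then $\Gamma\cap K$ lies on a line or has $O(\Vol K/\det\Gamma)$ elements. In particular, it contains $O(1+\Vol K/\det\Gamma)$ primitive vectors.
\item[(L2)] Let $K\subset[-P,P]^2$ be defined by a bounded number of linear and quadratic inequalities. Then
\[\#(\Gamma\cap K)=\frac{\Vol K}{\det\Gamma}+O\Bigl(1+\frac P{m(\Gamma)}\Bigr).\]
\end{itemize}
For (L2), map a reduced basis of $\Gamma$ to the standard basis. The boundary of $K$ then becomes a union of $O(1)$ arcs of length $O(P/m(\Gamma))$.

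Let $\yy$ be primitive. Let $\nu_\yy(n)$ be the number of zeros of $Q_\yy$ in $\PP^1(\ZZ/n\ZZ)$. A zero $t$ determines a lattice $\Gamma_t$ of determinant $n$, consisting of the vectors congruent modulo $n$ to a multiple of $t$. Each primitive $\ww$ with $n\mid Q_\yy(\ww)$ lies in exactly one $\Gamma_t$.

Let $s(n)$ be the largest integer whose square divides $n$, and let $d(n)$ be the least positive integer whose square is divisible by $n$. We have
\begin{equation}\label{eq:nu}
\nu_\yy(n)\ll n^\ep s(\gcd(n,\delta(\yy))).
\end{equation}
Indeed, for $p\nmid2R$ the form $Q_\yy$ is non-zero modulo $p$. Completing the square shows that $\nu_\yy(p^k)$ counts the square roots of $\delta(\yy)$ modulo $p^k$, and there are at most $2s(\gcd(p^k,\delta(\yy)))$ of them. The content of $Q_\yy$ divides $R$, so for $p\mid2R$ the same argument applies with a larger constant.

We shall average the two multiplicative functions
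\[\lambda_\yy(n):=\frac1n\#\{\uu\bmod n\mid Q_\yy(\uu)\equiv0\},\qquad
\Lambda_\yy(n):=\sum_{n_0n_1=n}\frac{\sqrt{n_0}}{d(n_0)}\,\nu_\yy(n_1).\]
Call a family of non-negative multiplicative functions $f_\yy$, indexed by the primitive $\yy$, \emph{admissible} if the following hold uniformly in $\yy$.
\begin{itemize}
\item[(A1)] $f_\yy(n)$ depends only on the image of $\yy$ in $\PP^1(\ZZ/n\ZZ)$.
\item[(A2)] $f_\yy(n)\ll n^\ep s(\gcd(n,\delta(\yy)))$.
\item[(A3)] $f_\yy(p)=1+\bigl(\frac{\delta(\yy)}p\bigr)+O(p^{-1/2})$ for all primes $p$.
\end{itemize}

\begin{lemma}\label{lem:lattices}
The families $\lambda_\yy$ and $\Lambda_\yy$ are admissible. The characteristic function of $\{\uu\in\ZZ^2: n\mid Q_\yy(\uu)\}$ is a sum of $O(n^\ep s(\gcd(n,\delta(\yy))))$ terms $\pm1_\Gamma$, where each $\Gamma$ is a lattice contained in this set.
\end{lemma}

\begin{proof}
For $n=p^k$, sort the vectors $\uu$ by the exact power of $p$ dividing them. The characteristic function becomes
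\[1_{p^{\lceil k/2\rceil}\ZZ^2}+\sum_{0\le i<k/2}\ \sum_t\bigl(1_{p^i\Gamma_t}-1_{p^i\Gamma_t\cap p^{i+1}\ZZ^2}\bigr),\]
where $t$ runs over the zeros modulo $p^{k-2i}$. Multiplying over $p^k\|n$ and using \eqref{eq:nu} proves the second claim.

Taking densities in the same formula gives $\lambda_\yy\le1*\nu_\yy$ and $\lambda_\yy(p)=\nu_\yy(p)+O(1/p)$. Also $\Lambda_\yy\le1*\nu_\yy$ and $\Lambda_\yy(p)=\nu_\yy(p)+p^{-1/2}$. This yields (A2) and (A3), and (A1) is clear.
\end{proof}

The next lemma controls the lattices with a short vector.

\begin{lemma}\label{lem:short}
Let $A_1,A_2>0$ and $1\le U\le\sqrt{A_1A_2}$. Consider the triples $(\ww,a_1,a_2)$ with $\ww$ primitive, $|\ww|\le U$, $Q_1(\ww)Q_2(\ww)\ne0$, and
\[A_i\le a_i<2A_i,\qquad a_1\mid Q_2(\ww),\qquad a_2\mid Q_1(\ww).\]
There are $O(U^2(\log2U)^\kappa)$ of them.
\end{lemma}

\begin{proof}
Put $b_1=|Q_2(\ww)|/a_1$ and $b_2=|Q_1(\ww)|/a_2$. The triple is determined by $(\ww,b_1,b_2)$, and $\gcd(b_1,b_2)\mid R$. Restrict to dyadic ranges $B_i\le b_i<2B_i$, where $B_i\ll U^2/A_i$ and $B_i\ll U^2$.

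We have $|\ww|^2\ll\max_i|Q_i(\ww)|\ll\max_iA_iB_i$. Apply Lemma~\ref{lem:strips} to whichever of $Q_1,Q_2$ satisfies the smaller bound. It places $\ww$ in one of two symmetric convex sets of area $O(\sqrt{A_1A_2B_1B_2})$.

For fixed $b_1,b_2$, the vector $\ww$ lies in one of $\nu_{(0,1)}(b_1)\nu_{(1,0)}(b_2)$ lattices, each of determinant at least $b_1b_2/|R|$. Comparing Euler products with $\zeta(s)L(s,\chi_i)$ shows that there are $O(B_1B_2(\log2U)^\kappa)$ such lattices in total. By (L1), our ranges contribute
\[\ll\bigl(B_1B_2+\sqrt{A_1A_2B_1B_2}\bigr)(\log2U)^\kappa.\]
Summing over $B_1$ and $B_2$ gives $O\bigl((U^4/(A_1A_2)+U^2)(\log2U)^\kappa\bigr)$, as required.
\end{proof}

For a non-square $D\equiv0,1\pmod4$, let $\chi_D=(\frac D\cdot)$ be the Kronecker symbol. Jutila \cite{Ju} proved that, for $T\ge3$ and $N\ge1$,
\begin{equation}\label{eq:jutila}
\sum_{|D|\le T}\Bigl|\sum_{n\le N}\chi_D(n)\Bigr|^2\ll TN(\log T)^8,
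\end{equation}
where the sum runs over such $D$.

\begin{lemma}\label{lem:characters}
There are numbers $1\le M(D)\le|D|$ with $\sum_{|D|\le T}M(D)\ll T^{1+\ep}$ such that, for all $x>0$,
\[\sum_{n\le x}(1*\chi_D)(n)=L(1,\chi_D)x+O(M(D)x^{4/5}).\]
\end{lemma}

\begin{proof}
Let $S(x)=\sum_{n\le x}\chi_D(n)$ and $M(D)=\sup_{x\ge1}x^{-3/4}|S(x)|$. Rounding $x$ to a fourth power shows that
\[M(D)^2\ll1+\sum_{j\ge1}j^{-6}|S(j^4)|^2.\]
So \eqref{eq:jutila} gives the bound on average.

Partial summation gives $L(1,\chi_D)\ll M(D)$, which settles the case $x<1$. For $x\ge1$, split $\sum_{ab\le x}\chi_D(a)$ according to whether $a\le A$. The result is $L(1,\chi_D)x+O(A+M(D)xA^{-1/4})$, and we take $A=x^{4/5}$.
\end{proof}

\section{Summations}\label{sec:summations}

In the first two subsections we find the mean value of $f_\yy(q)$, for a fixed admissible family $f_\yy$. In the third we count the vectors $\uu$.

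\subsection{Summation over $\yy$}

By (A1), $f_\yy(p^k)$ is defined for primitive $\yy\in\ZZ_p^2$. For $j\ge0$ and $\xi\in\Xi$, put
\[I_p(j,\xi):=\int_{\ZZ_p^2\setminus p\ZZ_p^2}f_\yy\bigl(p^{j+v_p(y_1y_2)}\bigr)\,\xi_p(y_1y_2)\dd\yy.\]
Let $I_p^*(j)$ be the same integral with $|y_1y_2|_p^{-1/4}$ in place of $\xi_p(y_1y_2)$. Then
\begin{equation}\label{eq:I}
\begin{gathered}
|I_p(j,\xi)|\le I_p^*(j)\ll p^{j\ep},\qquad c_pI_p(0,\xi)=1+O(p^{-3/2}),\\
I_p(1,\xi)=1+O(p^{-1/2}),\qquad I_p^*(1)=1+O(p^{-1/2}).
\end{gathered}
\end{equation}
The first estimate follows from (A2) and \eqref{eq:gcd}, because the primitive $\yy$ with $p^{2i}\mid\delta(\yy)$ have measure $O(p^{-2i})$. The second follows from (A3), since $\xi(p)(1+\chi_i(p))=1+\chi_i(p)$ for almost all $p$. The last two follow from (A3) and the fact that $\sum_{\yy\bmod p}(\frac{\delta(\yy)}p)=0$ for $p\nmid2R$.

Fix an open quadrant of $\RR^2$, and let $\varsigma$ be the sign of $y_1y_2$ on it. Define
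\[\Sing_f(\varsigma):=\sum_{\xi\in\Xi}\xi_\infty(\varsigma)\,L\prod_p\Bigl(1-\frac1p\Bigr)c_p\sum_{j\ge0}\frac{I_p(j,\xi)}{p^j}.\]
For $f=\lambda$, the sum over $j$ equals $\sigma_p(\xi)$. To see this, substitute $(x_1,x_2)=p^j\yy$ in \eqref{eq:densities} and integrate over $(x_3,x_4)$. Thus
\begin{equation}\label{eq:series}
\Sing_\lambda(\varsigma)=\sum_{\xi\in\Xi}\xi_\infty(\varsigma)\Sing(\xi).
\end{equation}

Below, $Y\ge1$, and $\YY\subset[-Y,Y]^2$ is a product of two intervals contained in our quadrant.

\begin{lemma}\label{lem:ysum}
For each $g\ge1$ there is a polynomial $A_g(t_1,t_2)$, of degree at most $\kappa_2$ in $t_1$ and at most $\kappa_1$ in $t_2$, such that
\[\sum_{\yy\in\Prim\cap\YY}f_\yy(q)=\int_\YY A_g(\log|y_1|,\log|y_2|)\dd\yy+O(g^6Y^{2-1/200}).\]
The moduli of its coefficients are bounded on average over $g$. The coefficient $a(g)$ of $t_1^{\kappa_2}t_2^{\kappa_1}$ has mean value $\Sing_f(\varsigma)$.
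\end{lemma}

\begin{proof}
By (A2) and \eqref{eq:gcd}, each term is $O(gY^\ep)$. Only $O(Y)$ primitive $\yy\in\YY$ give a rational point on the smooth conic $z^2=\delta(\yy)$. So we may drop the condition that $\delta(\yy)$ is not a square. We may also assume that $\YY$ is given by $0<|y_i|\le T_i$.

Put $g'=4g|\Delta_1\Delta_2|$. Write $|y_i|=e_in_i$, where $n_i$ is prime to $g'$ and every prime factor of $e_i$ divides $g'$. Fix the coprime pair $e_1,e_2$, and let $k=g'e_1e_2$. By (A1),
\[f_\yy(q)=F(n_1\overline{n_2})\,f_{(0,1)}(n_1)f_{(1,0)}(n_2),\]
where $F$ is the function on $(\ZZ/k\ZZ)^\times$ given by $f_\yy(ge_1e_2)$. It satisfies $0\le F\ll g(e_1e_2)^\ep$. Expand it in Dirichlet characters modulo $k$, as $F=\sum_\psi\widehat F(\psi)\psi$.

Let $r_i=1*\chi_i$, and define a multiplicative function $h$ of two variables by
\[1_{\gcd(n_1,n_2)=1}f_{(0,1)}(n_1)f_{(1,0)}(n_2)=\sum_{l_1\mid n_1,\ l_2\mid n_2}h(l_1,l_2)\,r_2(n_1/l_1)\,r_1(n_2/l_2).\]
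By (A2) and (A3), we have $h(p,1),h(1,p)\ll p^{-1/2}$ and $h(p^a,p^b)\ll p^{(a+b)\ep}$. Hence $\sum|h(l_1,l_2)|(l_1l_2)^{-3/4}$ converges. The hyperbola method gives, for all $x>0$,
\[\sum_{n\le x}\psi(n)r_i(n)=\int_0^xR_i(\psi,t)\dd t+O(k^2x^{3/4}),\]
where
\[R_i(\psi,t):=\Res_{s=1}L(s,\psi)L(s,\psi\chi_i)t^{s-1}.\]
The product $R_2(\psi,\cdot)R_1(\overline\psi,\cdot)$ vanishes unless $\psi$ is induced by some $\xi\in\Xi$. So the contribution of $(e_1,e_2)$ is, up to $O(k^6Y^{9/5})$, the integral over $\YY$ of
\begin{equation}\label{eq:density}
\sum_{\psi}\frac{\widehat F(\psi)}{e_1e_2}\sum_{l_1,l_2}\frac{h(l_1,l_2)\psi(l_1l_2)}{l_1l_2}
R_2\Bigl(\psi,\frac{|y_1|}{e_1l_1}\Bigr)R_1\Bigl(\psi,\frac{|y_2|}{e_2l_2}\Bigr),
\end{equation}
where $\psi$ runs over the characters induced by $\Xi$. Let $A_g(\log|y_1|,\log|y_2|)$ be the sum of \eqref{eq:density} over all pairs $(e_1,e_2)$.

We use this evaluation when $e_1e_2\le E:=Y^{1/80}$. The errors add up to $O(g^6E^8Y^{9/5})=O(g^6Y^{19/10})$. When $e_1e_2>E$, both the true contribution and the integral of \eqref{eq:density} are $O(g^{1+\ep}Y^{2+\ep}(e_1e_2)^{-3/4})$. Since $\sum_{e_1,e_2}(e_1e_2)^{-1/4}\ll g^\ep$, these pairs contribute $O(g^2Y^{2+\ep}E^{-1/2})$. This proves the asymptotic formula.

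As a polynomial in $\log t$, each $R_i$ in \eqref{eq:density} has coefficients $\ll\prod_{p\mid g'}(1-1/p)(1+p^{-1/2})$. We bound $\log(e_il_i)$ by $O((e_il_i)^{1/4})$, and $|\widehat F(\psi)|$ by the mean of $F$. The Chinese remainder theorem then shows that all coefficients of $A_g$ are
\[\ll\prod_{p\mid g'}(1+p^{-1/2})^2I_p^*(v_p(g)).\]
By \eqref{eq:I}, this is bounded on average over $g$.

It remains to find $a(g)$. The leading coefficient of $R_2R_1$ is $L\prod_{p\mid g'}(1-1/p)^2c_p$. If $\xi$ induces $\psi$, then
\[\sum_{l_1,l_2}\frac{h(l_1,l_2)\psi(l_1l_2)}{l_1l_2}=\prod_{p\nmid g'}c_pI_p(0,\xi).\]
The product formula gives $\psi(n_1n_2)=\xi_\infty(\varsigma)\prod_{p\mid g'}\xi_p(y_1y_2)$, and so
\[\prod_{p\mid g'}\Bigl(1-\frac1p\Bigr)^2\sum_{e_1,e_2}\frac{\widehat F(\psi)}{e_1e_2}=\xi_\infty(\varsigma)\prod_{p\mid g'}I_p(v_p(g),\xi).\]
Therefore
\[a(g)=\sum_{\xi\in\Xi}\xi_\infty(\varsigma)\,L\prod_pc_pI_p(v_p(g),\xi).\]
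By \eqref{eq:I}, $\sum_ga(g)g^{-s}$ is the product of $\zeta(s)$ and a Dirichlet series which converges absolutely at $s=3/4$. The value of this series at $s=1$ is $\Sing_f(\varsigma)$, so $\sum_{g\le G}a(g)=\Sing_f(\varsigma)G+O(G^{3/4})$.
\end{proof}

\subsection{Summation over $g$}

Lemma~\ref{lem:ysum} is useful only when $g$ is at most a small power of $Y$. We now show that longer averages over $g$ agree with short ones.

\begin{lemma}\label{lem:gsum}
There are numbers $C(\yy)$ such that, for all $G,Y\ge1$,
\[\sum_{\yy\in\Prim,\ |\yy|\le Y}\Bigl|\sum_{g\le G}f_\yy(q)-C(\yy)G\Bigr|\ll Y^{2+\ep}G^{4/5}.\]
Moreover, $\sum_{g\le G}f_\yy(q)\ll|\yy|^\ep G$ for each $\yy\in\Prim$.
\end{lemma}

\begin{proof}
Put $D=\delta(\yy)$, and define $h_\yy$ by
\[\sum_{g\ge1}\frac{f_\yy(g|y_1y_2|)}{g^s}=\zeta(s)L(s,\chi_D)\sum_{l\ge1}\frac{h_\yy(l)}{l^s}.\]
Consider the Euler factors of $\sum_l|h_\yy(l)|l^{-4/5}$. For $p\nmid y_1y_2D$, the factor is $1+O(p^{-13/10})$, by (A2) and (A3). For the other $p$ it is $O(p^{\ep v_p(y_1y_2)})$, by (A2) and \eqref{eq:gcd}. Hence
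\begin{equation}\label{eq:h}
\sum_l|h_\yy(l)|l^{-4/5}\ll|\yy|^\ep.
\end{equation}
With $C(\yy)=L(1,\chi_D)\sum_lh_\yy(l)/l$, Lemma~\ref{lem:characters} now gives
\[\sum_{g\le G}f_\yy(q)=C(\yy)G+O(|\yy|^\ep M(D)G^{4/5}).\]
We have $D\ll Y^2$, and each $D\ne0$ has $O(Y^\ep)$ representations by $\delta$ with $|\yy|\le Y$. This proves the first claim.

Since $L(1,\chi_D)\ll\log|D|$ and $M(D)\ll|\yy|^2$, the last display proves the second claim when $G\ge|\yy|^{10}$. For smaller $G$, use \eqref{eq:h} and the divisor bound for $1*\chi_D$.
\end{proof}

\begin{proposition}\label{prop:mean}
Let $\Sigma(\YY,G):=\sum_{g\le G}\sum_{\yy\in\Prim\cap\YY}f_\yy(q)$.
\begin{itemize}
\item[(i)] As $\min(G,Y)\to\infty$, we have, uniformly in $\YY$,
\[\Sigma(\YY,G)=\bigl(\Sing_f(\varsigma)\Vol\YY+o(Y^2)\bigr)G(\log Y)^\kappa.\]
\item[(ii)] Suppose that $\YY$ is given by $Y_i\le|y_i|<2Y_i$, with $Y_i\ge1$. Let $Y_+$ be the larger and $Y_-$ the smaller of $Y_1,Y_2$. Then, for all $G\ge1$,
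\[\Sigma(\YY,G)\ll GY_1Y_2\,(Y_+/Y_-)^{1/4}(\log2Y_+)^\kappa.\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $G_1=\min(G,Y^{1/2400})$. If $G_1<G$, two applications of Lemma~\ref{lem:gsum} give
\[\frac{\Sigma(\YY,G)}G=\frac{\Sigma(\YY,G_1)}{G_1}+O(Y^{2+\ep}G_1^{-1/5}).\]
We evaluate $\Sigma(\YY,G_1)$ by Lemma~\ref{lem:ysum}. In either case we obtain, with $c=1/15000$,
\begin{equation}\label{eq:mean}
\Sigma(\YY,G)=\frac G{G_1}\sum_{g\le G_1}\int_\YY A_g(\log|y_1|,\log|y_2|)\dd\yy+O(GY^{2-c}).
\end{equation}
Part (i) follows from the properties of the coefficients of $A_g$. If $Y_-\ge Y_+^{1-c}$, part (ii) follows from \eqref{eq:mean} with $Y=2Y_+$. Otherwise it follows from the second claim of Lemma~\ref{lem:gsum}, with $\ep=c/4$.
\end{proof}

\subsection{Summation over $\uu$}

Let $P\ge2$. We first prove an upper bound that is valid in all ranges.

\begin{lemma}\label{lem:upper}
Let $G,Y_1,Y_2\ge1$ with $GY_i\le P$, and put $\theta=G\min(Y_1,Y_2)/P$. The triples with $G\le g<2G$ and $Y_i\le|y_i|<2Y_i$ contribute
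\[O\bigl(\theta^{1/4}P^2(\log P)^\kappa\bigr)\]
to $N_\BB(P)$.
\end{lemma}

\begin{proof}
Fix $g$ and $\yy$. We have $|\uu|\le P$ and $|Q_\yy(\uu)|\le Pq$. By Lemma~\ref{lem:strips}, $\uu$ lies in one of two symmetric convex sets $K$ of area $O(\theta^{1/2}P^2)$.

Write $\uu=k\ww$ with $\ww$ primitive, and put $q_1=\gcd(q,Q_\yy(\ww))$ and $q_0=q/q_1$. Then $q_0\mid k^2$, so $d:=d(q_0)$ divides $k$. Also $\ww\in\Gamma_t$ for one of the $\nu_\yy(q_1)$ zeros $t$ modulo $q_1$.

Fix $q_0$, $t$ and $K$, and apply (L1) to $d\Gamma_t$. Either there are $O(\theta^{1/2}P^2/(d^2q_1))$ vectors $\uu$, or they all come from a single pair $\pm\ww$. In the second case there are $O(P/(d|\ww|))$ of them, and we compare $|\ww|$ with $U_0:=\sqrt{Y_1Y_2/q_0}$. Thus our contribution is $O(S_1+S_2)$, where
\begin{align*}
S_1&=\sum_{g,\yy}\sum_{q_0q_1=q}\nu_\yy(q_1)\Bigl(\frac{\theta^{1/2}P^2}{d^2q_1}+\frac P{dU_0}\Bigr),\\
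S_2&=\sum_{g,\yy}\sum_{q_0q_1=q}\ \sum_{\substack{|\ww|\le U_0\\q_1\mid Q_\yy(\ww)}}\frac P{d|\ww|}.
\end{align*}
In $S_2$, the vector $\ww$ is primitive and $Q_1(\ww)Q_2(\ww)\ne0$.

Note that $G\sqrt{Y_1Y_2}\le\theta^{1/2}P$ and $Y_+/Y_-\le\theta^{-1}$. As $\sqrt{q_0}\le d$, Proposition~\ref{prop:mean}(ii) gives
\[S_1\le\Bigl(\frac{\theta^{1/2}P^2}{GY_1Y_2}+\frac P{\sqrt{Y_1Y_2}}\Bigr)\sum_{g,\yy}\Lambda_\yy(q)\ll\theta^{1/4}P^2(\log P)^\kappa.\]

For $S_2$, fix $g$, $q_0$ and $e_i=\gcd(y_i,q_0)$. Then $e_1e_2\mid q_0$, and $a_i=|y_i|/e_i$ divides $q_1$. As in \eqref{eq:divides}, it follows that $a_1\mid Q_2(\ww)$ and $a_2\mid Q_1(\ww)$. Lemma~\ref{lem:short} applies with $A_i=Y_i/e_i$ and any $1\le U\le U_0$. So the sum of $1/|\ww|$ over $\ww$ and $\yy$ is $O(U_0(\log P)^\kappa)$. Hence
\[S_2\ll PG\sqrt{Y_1Y_2}\,(\log P)^\kappa\sum_{q_0\ge1}\frac{q_0^\ep}{d(q_0)\sqrt{q_0}}\ll\theta^{1/2}P^2(\log P)^\kappa,\]
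because the last series has Euler factors $1+O(p^{-3/2+\ep})$.
\end{proof}

For large $g$ we can count the lattice points asymptotically. Let $N_\BB(P;G)$ be the contribution to $N_\BB(P)$ of the triples with $G\le g<2G$.

\begin{lemma}\label{lem:usum}
For $1\le G\le P$, we have
\[N_\BB(P;G)=\sum_{G\le g<2G}\ \sum_{\yy\in\Prim}\lambda_\yy(q)\,g\,W(g\yy/P)+O(P^{2+\ep}G^{-1/4}).\]
\end{lemma}

\begin{proof}
Only $|\yy|\le Y:=P/G$ can occur. For $U\le P$, consider the triples $(g,\yy,\uu)$ in our range with $q\mid Q_\yy(\uu)$ and $0<|\uu|\le U$. We have $Q_\yy(\uu)\ne0$, since $\delta(\yy)$ is not a square. So $\uu$ and $\yy$ leave $O(P^\ep)$ choices for $g$. By \eqref{eq:divides}, there are
\begin{equation}\label{eq:trivial}
\begin{aligned}
&O(P^\ep U^2)&&\text{triples with }Q_1(\u u)Q_2(\uu)\ne0,\\
&O(P^\ep UY)&&\text{triples with }Q_1(\uu)Q_2(\uu)=0.
\end{aligned}
\end{equation}
There are also $O(GY^2)$ triples with $\uu=0$. So we may drop the condition $Q_1(\uu)Q_2(\uu)\ne0$ from $N_\BB(P;G)$, at a cost of $O(P^{2+\ep}/G)$.

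For each $(g,\yy)$, decompose the condition $q\mid Q_\yy(\uu)$ by Lemma~\ref{lem:lattices} and apply (L2). The solutions have density $\lambda_\yy(q)/q$, and the region has area $gq\,W(g\yy/P)$. This gives the main term. The error is $O(\sum(1+P/m(\Gamma)))$, summed over all $(g,\yy)$ and all lattices $\Gamma$ that occur.

By \eqref{eq:gcd}, each $(g,\yy)$ has $O(P^\ep s(g|\Delta_1\Delta_2|))$ lattices. This number is always $O(P^\ep G^{1/2})$, and it is $O(P^\ep)$ on average over $g$. Put $V=YG^{1/4}$, so that $V\le P$. The lattices with $m(\Gamma)>V$ contribute $O(P^\ep GY^2\cdot P/V)$. In each remaining lattice, a shortest vector $\uu$ satisfies $q\mid Q_\yy(\uu)$ and $0<|\uu|\le V$. By \eqref{eq:trivial} and a dyadic decomposition, these lattices contribute $O(P^{1+\ep}G^{1/2}V)$. Both bounds equal $O(P^{2+\ep}G^{-1/4})$.
\end{proof}

\section{Proof of Manin's Conjecture for $X$}\label{sec:proof}

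Define a measure on the real cone over $X$ by
\[\dd\mu:=\sum_{\xi\in\Xi}\Sing(\xi)\,\xi_\infty(x_1x_2)\dd\mu_\infty.\]

\begin{proposition}\label{prop:box}
For every $\BB$ we have, as $P\to\infty$,
\[N_\BB(P)=\Bigl(\frac{\mu(\BB)}{\kappa+1}+o(1)\Bigr)P^2(\log P)^{\kappa+1}.\]
\end{proposition}

\begin{proof}
Let $0<\eta<1/4$, and let $G,Y_1,Y_2$ run over the powers of $2$. In Lemma~\ref{lem:upper} we have $\theta^{1/4}\le(GY_1/P)^{1/8}(GY_2/P)^{1/8}$. Summing over $Y_1$ and $Y_2$ gives
\begin{equation}\label{eq:eachG}
N_\BB(P;G)\ll P^2(\log P)^\kappa.
\end{equation}
In the same way, the vectors with $\min(|x_1|,|x_2|)<\eta P$ contribute
\[O(\eta^{1/8}P^2(\log P)^{\kappa+1})\]
to $N_\BB(P)$. In view of \eqref{eq:W}, we may therefore assume that the closures of $J_1$ and $J_2$ do not contain $0$. Then $J_1\times J_2$ lies in one quadrant, with sign $\varsigma$ say. The function $W$ is bounded and continuous on $J_1\times J_2$, and vanishes elsewhere.

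Suppose that $P^\eta\le G\le P^{1-\eta}$, and put $Y=P/G$. Place the mass $\lambda_\yy(q)/(GY^2(\log Y)^\kappa)$ at each point $(\yy/Y,g/G)$ with $\yy\in\Prim$ in our quadrant. By Proposition~\ref{prop:mean}(i), these measures converge on bounded boxes to $\Sing_\lambda(\varsigma)$ times Lebesgue measure as $P\to\infty$, uniformly in $G$.

We integrate the Riemann integrable function $(\mathbf z,t)\mapsto tW(t\mathbf z)1_{[1,2)}(t)$ against them. Its Lebesgue integral is $\mu_\infty(\BB)\log2$. Hence Lemma~\ref{lem:usum} and \eqref{eq:series} give
\[N_\BB(P;G)=\bigl(\mu(\BB)\log2+o(1)\bigr)P^2\bigl(\log(P/G)\bigr)^\kappa.\]
Summing over these $G$, we obtain
\[\Bigl(\mu(\BB)\int_\eta^{1-\eta}t^\kappa\dd t+o(1)\Bigr)P^2(\log P)^{\kappa+1}.\]
There are $O(1+\eta\log P)$ other values of $G$, and we bound their contribution by \eqref{eq:eachG}. Letting $\eta\to0$ completes the proof.
\end{proof}

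\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\BB=[-1,1]^5$ and $P=B^{1/2}$. Every rational point has two primitive representatives, and we detect primitivity by M\"obius inversion. The bound $N_\BB(P/k)\ll(P/k)^2(\log P)^{\kappa+1}$ allows us to apply Proposition~\ref{prop:box} term by term. We get
\[N_{X(\QQ)\setminus Z,H}(B)\sim\frac{\mu(\BB)}{2\zeta(2)(\kappa+1)}\,B\Bigl(\frac{\log B}2\Bigr)^{\kappa+1}.\]
As $\mu(\BB)=\sum_\xi\sigma_\infty(\xi)\Sing(\xi)$, the constant is that of Lemma~\ref{lem:constant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
The real cone over $X\setminus U$ meets $[-1,1]^5$ in a compact set of $\mu$-measure zero. We can cover this set by finitely many boxes of arbitrarily small total measure. By Proposition~\ref{prop:box} and Theorem~\ref{thm:main},
\[N_{U(\QQ)\setminus Z,H}(B)\sim c_{X,H}B\log B.\]
By assumption, there are infinitely many primitive $\yy$ with $y_1y_2\ne0$ for which $\delta(\yy)$ is a non-zero square. Each gives a quadric surface
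\[S_\yy:\qquad(x_1,x_2)=g\yy,\qquad y_1y_2\,x_0g=Q_\yy(x_3,x_4)\]
on $X$, whose rational points all lie in $Z$. Choose $\yy$ such that $S_\yy$ meets $U$. Since $Q_\yy$ is a product of two independent rational linear forms, $S_\yy\cong\PP^1\times\PP^1$, and $H$ restricts to an anticanonical height on it. So $S_\yy\cap U$ contains $\gg B\log B$ rational points of height at most $B$. None of them was counted above.
\end{proof}

\end{document}
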